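\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Four}{\mathscr{F}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\ts}{\widetilde{s}}
\newcommand{\pr}{\mathrm{pr}}
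\newcommand{\id}{\mathrm{id}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Real}{Re}

\title{Microlocalization and vanishing cycles over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a quasi-smooth closed subscheme $Z$ of a smooth complex variety, Schefers identified the DT sheaf of $T^*[-1]Z$ with the microlocalization of the constant sheaf along $Z$. We extend this to arbitrary sheaves and to all locally finitely presented morphisms of derived Artin stacks. Over $\C$, the result is the isomorphism between derived microlocalization and perverse pullback expected by Khan, Kinjo, Park and Safronov.

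The main step is an algebraic proof that microlocalization is a vanishing cycles functor. It works over any Noetherian base of finite dimension, and applies to motivic spectra and to wildly ramified \'etale sheaves. For \'etale sheaves we also show that the smooth ambient variety can be replaced by a regular scheme, possibly of mixed characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $s$ be a section of a vector bundle $E$ on a scheme $X$, with derived zero locus $Z$. A sheaf on $X$ gives rise to a sheaf on $E^\vee|_Z$ in two ways. One can specialize it to the normal bundle of $Z$ and take the Fourier transform; this is \emph{microlocalization}. Or one can pull it back to $E^\vee$ and take vanishing cycles for the function
\[\ts(x,\lambda)=\lambda(s(x)).\]

Schefers \cite[Theorem 4.1]{Sch22} proved that the two agree for constructible sheaves on a smooth complex variety, and Kinjo \cite[Theorem 4.1]{Kin21} proved a closely related statement. Schefers deduced \cite[Theorem 5.1]{Sch22} that for any quasi-smooth $Z$ embedded in a smooth complex variety, the microlocalization of the constant sheaf is the Donaldson--Thomas (DT) sheaf of $T^*[-1]Z$ constructed in \cite{BBDJS15}. It follows that Nadler's microlocal homology is intrinsic to $Z$.

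Two extensions have been proposed. First, the proofs of Schefers and Kinjo depend on the complex topology, and the introduction of \cite{Sch22} predicts that the local statement holds in every sheaf theory with vanishing cycles and a Fourier transform. Second, both sides of the global statement now exist over $\C$ for any locally finitely presented (lfp) morphism $Y\to B$ of derived Artin stacks. Khan and Kinjo \cite{KK23} defined the microlocalization $\mu_{Y/B}$, and compared it with the DT sheaf for quasi-smooth stacks. Khan, Kinjo, Park and Safronov \cite{KKPS25a} generalized the DT sheaf to a \emph{perverse pullback} functor $\varpi^\varphi$, defined in particular for $\varpi:T^*[-1](Y/B)\to B$. They end their introduction with the expectation that these two functors agree.

We prove both extensions.

\subsection{Main results}
Fix a Noetherian base scheme $S$ of finite dimension. The sheaf theories and nearby cycles functors that we allow are described in Section~\ref{sec:conv}. They include sheaves in the complex topology, \'etale sheaves, and motivic spectra with Ayoub's unipotent or tame nearby cycles. We normalize the Fourier transform so that, for $Y\to B$ of virtual dimension $v$, the microlocalization of \cite{Sch22,KK23} is our $\mu_{Y/B}[2v]$.

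\subsubsection{First main theorem}

\begin{thm}[= Theorem~\ref{thm:local}]\label{intro:local}
Let $s$ be a section of a vector bundle $E$ on a scheme $X$ of finite type over $S$, and let $\pi:E^\vee\to X$ be the projection. In every such sheaf theory there is an isomorphism
\[\varphi_{\ts}(\pi^!\F)\simeq\mu_{Z(s)/X}(\F),\]
natural in $\F\in\Shv(X)$.
\end{thm}

Here $X$ may be singular and $\F$ need not be constructible. For constructible \'etale sheaves over an algebraically closed field of characteristic $p$, the theorem also holds with the full vanishing cycles, however wildly $\F$ is ramified (Proposition~\ref{prop:tame}).

The proof uses Wang's kernel \cite{Wan15}, which expresses the Fourier transform through two direct images. We must show that they commute with nearby cycles, although the maps are not proper. We compactify each map so that near the boundary the function is $ay$, with $y$ a coordinate defining the boundary. Scaling $y$ then shows that the boundary contributes nothing.

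\subsubsection{Second main theorem}
For any lfp morphism $Y\to B$, the stack $T^*[-1](Y/B)$ has a smooth cover by relative critical loci of functions $\ts$. These are indexed by \emph{Kuranishi charts} $(U,E,s)$; see Definition~\ref{def:chart}.

\begin{thm}[= Theorems~\ref{thm:charts} and~\ref{thm:global}]\label{intro:global}
Let $Y\to B$ be an lfp morphism of derived Artin stacks over $S$, of virtual dimension $v$.
\begin{enumerate}[(i)]
\item In every such sheaf theory with \'etale descent, $\mu_{Y/B}\F$ restricts to $\varphi_{\ts}(\pi^!\F_U)$ on each Kuranishi chart, compatibly with changes of chart.
\item Over $\C$, for the canonical orientation, there is a natural isomorphism
\[\varpi^\varphi\F\simeq\mu_{Y/B}\F[v],\qquad \F\in\Perv(B).\]
With coefficients in a field, it extends to an isomorphism of functors on $D^b_c(B)$.
\end{enumerate}
\end{thm}

No quasi-smoothness or embedding is assumed, and higher stacks are allowed. Over an algebraically closed field of any characteristic, including $2$, part (i) says that the \'etale perverse sheaves of vanishing cycles of the Kuranishi charts glue, and that the result is the microlocalization (Corollary~\ref{cor:perv}). This is what we mean by the DT sheaf away from $\C$. We do not construct DT sheaves there for d-critical loci other than shifted cotangent bundles.

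\subsubsection{Third main theorem}
In arithmetic, the natural ambient spaces are regular but not smooth over the base.

\begin{thm}[= Theorem~\ref{thm:regular}]\label{intro:regular}
Work with \'etale sheaves with coefficients $e=\Z/\ell^k$. Let $X\to B$ be a morphism of regular schemes, let $Y\to X$ be lfp, and let $d:T^*[-1](Y/B)\to T^*[-1](Y/X)$ be the natural map. Then
\[d_!\,\mu_{Y/B}(e)\simeq\mu_{Y/X}(e).\]
\end{thm}

When $X$ is smooth over $B$, the map $d$ is a closed immersion and the statement holds in every sheaf theory with \'etale descent (Lemma~\ref{lem:smoothambient}). For $B=\Spec\C$, that case and Theorem~\ref{intro:global}(ii) give back Schefers' global theorem. At the other extreme one can take $X=\Spec\mathbb F_p$ and $B=\Spec\Z_p$.

\subsection{Additional significance of results}
The dimensional reduction theorem of \cite{Kin22,KKPS25b} computes the direct image of $\varpi^\varphi\F$ to $Y$. Theorem~\ref{intro:global} describes $\varpi^\varphi\F$ itself. For results related to Theorem~\ref{intro:local} on $\mathscr D$-modules and mixed Hodge modules, see \cite{Dir23,Sch23}.

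In characteristic $p$, Saito, Xiong and Yang \cite{SXY26} recently showed that the microlocalization along a smooth subvariety is supported in Beilinson's singular support. Our formula gives a short proof of this bound, valid along every lfp morphism to a smooth variety (Corollary~\ref{cor:ss}).

\subsection{Structure of the paper}
Section~\ref{sec:conv} fixes the setting, and Section~\ref{sec:mu} defines microlocalization and proves its formal properties. Sections~\ref{sec:local} and~\ref{sec:global} contain the proofs of Theorems~\ref{intro:local} and~\ref{intro:global}. Section~\ref{sec:arith} treats microlocal homology, wild ramification and Theorem~\ref{intro:regular}. The appendix proves a contraction lemma.

\section{Notation and conventions}\label{sec:conv}

\subsection{Geometry}
Schemes and stacks are locally of finite type over $S$, and Artin stacks may be higher stacks. The morphism $Y\to B$ is always lfp in the derived sense, so $\LL_{Y/B}$ is perfect; its rank is $v$. We take $B$ to be classical. This loses nothing, since all our constructions are unchanged by base change to the classical truncation of $B$.

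A \emph{derived vector bundle} is the total space $\Tot(V)$ of a perfect complex. When $V$ is connective it is smooth, and we call it a \emph{vector bundle stack}. We put
\[N_{Y/B}=\Tot(\TT_{Y/B}[1]),\qquad N^\vee_{Y/B}=T^*[-1](Y/B)=\Tot(\LL_{Y/B}[-1]).\]

\subsection{Sheaf theories}
A \emph{sheaf theory} is a six-functor formalism $X\mapsto\Shv(X)$ on $S$-schemes (a weave, in the sense of \cite{Kha25}), valued in presentable stable $\infty$-categories, with two further properties. The localization triangles exist for complementary open and closed immersions, and pullback along $\A^1_X\to X$ is fully faithful. Recall that for $h$ smooth, $h^!$ is $h^*$ twisted by an invertible object.

Sheaves on a derived object are sheaves on its classical truncation. We write $\F_W$ for the $*$-pullback of $\F$ to $W$, and we identify sheaves on a closed subscheme with their direct images.

Whenever stacks occur, we assume \'etale descent. The six functors then extend to Artin stacks \cite[Theorem A]{Kha25}. By descent and induction on the length of $V$, pullback along a torsor under a vector bundle stack $\Tot(V)$ is fully faithful. Section~\ref{sec:local} involves only schemes and does not use descent.

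\subsection{Nearby and vanishing cycles}
We fix a diagram of maps $\theta_\alpha:T_\alpha\to\Gm\subset\A^1$, with weakly contractible index category. Let $g$ be a function on $X$ and $i$ the inclusion of its zero locus. Writing $\theta_\alpha$ also for the base change along $g$, set
\[\psi_g\F=\varinjlim_\alpha\, i_*i^*\theta_{\alpha*}\theta_\alpha^*\F,\qquad \varphi_g\F=\fib(i_*i^*\F\to\psi_g\F).\]
We work in one of two settings.
\begin{itemize}
\item \emph{Algebraic setting.} Each $\theta_\alpha$ has the form $\Gm\times\Gm^{k_\alpha}\to\Gm$, $(w,w')\mapsto w^{n_\alpha}$, with $n_\alpha\geq1$. Direct images along finite type morphisms of schemes preserve colimits.
\item \emph{Betti setting.} Here $S=\Spec\C$, and $\Shv(X)$ consists of complexes of sheaves on $X^{\mathrm{an}}$ over a commutative Noetherian ring $e$ of finite global dimension. There is a single map $\theta=\exp$. The input sheaves $\F$ are bounded below.
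\end{itemize}
In both settings we require that, for the coordinate $t$ on $X\times\A^1$,
\begin{equation}\label{eq:N}
\varphi_t(\F_{X\times\A^1})=0\qquad\text{for all }\F\in\Shv(X).
\end{equation}
This is clear in the Betti setting.

\begin{exmp}
Ayoub's unipotent and tame nearby cycles are defined by diagrams of the above form and satisfy \eqref{eq:N} \cite[\S\S3.4--3.5]{Ayo07}. So the algebraic setting covers motivic spectra, motives, and every other sheaf theory whose direct images preserve colimits.
\end{exmp}

\begin{exmp}\label{ex:etale}
By \emph{\'etale sheaves} we mean the following case. The scheme $S$ is excellent, $\ell$ is a prime invertible on $S$, and the residue fields of $S$ have bounded $\ell$-cohomological dimension. The coefficients are $e=\Z/\ell^k$, and the diagram consists of the maps $w\mapsto w^n$, ordered by divisibility. Condition \eqref{eq:N} holds because the Kummer class of $t$ dies in the colimit. Over an algebraically closed field, $\psi$ is the usual tame nearby cycles functor.
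\end{exmp}

The object $\psi_g\F$ depends only on the restriction of $\F$ to $\{g\ne0\}$. For $h:X'\to X$ there are exchange maps $h^*\psi_g\to\psi_{gh}h^*$ and $\psi_gh_*\to h_*\psi_{gh}$. The first is invertible for $h$ smooth and the second for $h$ proper, and the same holds for $\varphi$. We call these smooth and proper base change. With \eqref{eq:N} they give:
\begin{equation}\label{eq:acyclic}
\text{if }(u,g):P\to X\times\A^1\text{ is smooth, then }\varphi_g(u^*\F)=0.
\end{equation}
We use freely that exchange maps are compatible with composition.

\section{Specialization and microlocalization}\label{sec:mu}

\subsection{The Fourier transform}
Following Wang \cite{Wan15}, let $\K=j_*\one$, where $j:\A^1\setminus\{1\}\to\A^1$. For a derived vector bundle $E$ over $X$, with pairing $m:E\times_XE^\vee\to\A^1$, define
\[\Four(\G)=\pr_{2*}\sHom(m^*\K,\pr_1^!\G),\qquad \G\in\Shv(E).\]
Its left adjoint is $\pr_{1!}(m^*\K\otimes\pr_2^*-)$. Applying base change and the projection formula to this left adjoint, we obtain
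\begin{equation}\label{eq:four}
\Four\circ b_*\simeq (b^\vee)^!\circ\Four,\qquad \Four\circ h_*\simeq h_*\circ\Four
\end{equation}
for every linear map $b:E\to E'$ and every base change $h:X'\to X$. The second isomorphism gives an exchange map $h^*\Four\to\Four h^*$, which is invertible for $h$ smooth. For a function $t$ on $X$, these maps combine to an exchange map
\[\gamma:\psi_t\Four\to\Four\psi_t,\]
which is compatible with \eqref{eq:four} and with smooth base change.

\begin{lem}\label{lem:kernel}
Let $W$ be a scheme over a scheme $X$, and let $m$ be a function on $W$ such that $W\to X\times\A^1$ is smooth along $\{m=1\}$. For $\G\in\Shv(X)$, the object $\sHom(m^*\K,\G_W)$ is the extension by zero of the restriction of $\G_W$ to $\{m\neq1\}$.
\end{lem}

\begin{proof}
We must show that its $*$-restriction to $\{m=1\}$ vanishes. By smooth base change we may take $W=\A^1_X$, with projection $p$ and section $i$ at $1$. The sheaf $m^*\K$ is the cofiber of $i_*i^!\one\to\one$, and $p_!$ inverts this map by homotopy invariance. Hence $p_*\sHom(m^*\K,p^*\G)=0$. On the other hand, $\sHom(m^*\K,p^*\G)$ is the fiber of a map $p^*\G\to i_*\G$. The natural transformation $p_*\to i^*$ is invertible on both terms, and therefore on the fiber.
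\end{proof}

\subsection{The functors}
The deformation space $D_{Y/B}\to B\times\A^1$ is defined as follows: its points over $T\to B\times\A^1$ are the $B$-morphisms from the derived fiber $T\times_{\A^1}\{0\}$ to $Y$. By \cite[Theorem A]{HKR25} it is an Artin stack, with fiber $N_{Y/B}$ over $t=0$, and equal to $B\times\Gm$ over $t\neq0$. Its functor of points commutes with filtered colimits of rings, so it is lfp over $B\times\A^1$.

\begin{defn}[cf.\ \cite{Ver83,Sch22,KK23}]
For $\F\in\Shv(B)$, put
\[\Sp_{Y/B}\F=\psi_t(\F_{D_{Y/B}})\in\Shv(N_{Y/B}),\qquad\mu_{Y/B}\F=\Four(\Sp_{Y/B}\F)\in\Shv(N^\vee_{Y/B}).\]
\end{defn}

For the derived zero locus of a section $s$ of a vector bundle $E$ on $X$, the classical truncation of $D_{Z(s)/X}$ is
\begin{equation}\label{eq:D}
D=\{(x,\xi,t)\in E\times\A^1: s(x)=t\xi\}.
\end{equation}

\subsection{Properties of microlocalization}
Consider a commutative square, written $(Y'\to B')\to(Y\to B)$, in which $Y'\to Y$ is smooth on classical truncations. Let $h$ denote any base change of $Y'\to Y$. The square induces a map $D_{Y'/B'}\to D_{Y/B}$ and dual linear maps
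\[b:N_{Y'/B'}\to N_{Y/B}\times_YY',\qquad d:N^\vee_{Y/B}\times_YY'\to N^\vee_{Y'/B'}.\]
The exchange map for nearby cycles gives
\begin{equation}\label{eq:spex}
h^*\Sp_{Y/B}\F\to b_*\Sp_{Y'/B'}\F_{B'}.
\end{equation}
By \eqref{eq:four}, its Fourier transform is a map
\[\eta:h^*\mu_{Y/B}\F\to d^!\mu_{Y'/B'}\F_{B'}.\]
The maps $\eta$ are compatible with composition of squares.

\begin{prop}\label{prop:eta}
The map $\eta$ is invertible in each of the following cases.
\begin{enumerate}[(a)]
\item Both $Y'\to Y$ and $B'\to B$ are smooth.
\item $B'=B$ is an affine scheme, $Y'\to Y\to B$ are closed immersions, and the cofiber of $\OO_Y\to\OO_{Y'}$ is $2$-connective.
\end{enumerate}
\end{prop}

\begin{proof}
We show that \eqref{eq:spex} is invertible.

(a) The fiber of $\TT_{Y'/B'}[1]\to\TT_{Y/B}[1]|_{Y'}$ is the connective complex $\cofib(\TT_{Y'/Y}\to\TT_{B'/B}|_{Y'})$. So $b$ is a torsor under a vector bundle stack. The lfp morphism $D_{Y'/B'}\to D_{Y/B}$ is therefore smooth over $t=0$ and over $t\ne0$, hence smooth. By smooth base change, \eqref{eq:spex} is the unit $\id\to b_*b^*$, which is invertible.

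(b) Let $A$ be an ordinary ring and $t\in A$. The derived quotient $A/\!\!/t$ is $1$-truncated, and its $\pi_1$ is the annihilator of $t$ in $A$. The ring $\OO_{Y'}$ is obtained from $\OO_Y$ by attaching cells of dimension at least $2$. So a map $\OO_Y\to A/\!\!/t$ extends to $\OO_{Y'}$ if and only if it kills the attaching classes of the $2$-cells, and the extension is then unique. This condition is the vanishing of certain elements of $A$. Thus $D_{Y'/B}\to D_{Y/B}$ is a closed immersion. It is an isomorphism over $t\neq0$, and proper base change applies.
\end{proof}

\subsection{Comparing notions of microlocalization}\label{ssec:compare}
In the Betti setting, replacing $\K$ by the constant sheaf on $\{\Real z\le0\}$ gives a form of the Fourier--Sato transform. The restriction map between the kernels induces a map from that transform to $\Four$. For a monodromic sheaf $\G$ on a vector bundle, this map is invertible. Indeed, by Lemma~\ref{lem:kernel} the two transforms are the fibers of restriction of sections of $\pr_1^!\G$ to $\{\Real m>0\}$ and to $\{m=1\}$. Scaling in $E$ identifies the first set with the product of the second and a half-plane, along which the sheaf is constant.

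Specializations are monodromic, and Proposition~\ref{prop:eta} holds for either kernel. The chain \eqref{eq:chain} below therefore shows that both kernels give the same $\mu_{Y/B}$ for every $Y\to B$. For derived vector bundles, the transform just described is the right adjoint of the Fourier--Sato transform of $E^\vee$ defined with $\pr_!$. By the involutivity theorem \cite[\S2]{KK23}, it is the Fourier--Sato transform of $E$, shifted by $2\operatorname{rk}E$ and composed with the antipode. Rotation identifies the antipode with the identity on monodromic sheaves. So the functors of \cite{Sch22,KK23} are $\mu_{Y/B}[2v]$, as claimed in the introduction.

For constructible \'etale sheaves on a vector bundle over an algebraically closed field, $\Four$ is, up to shift, the conjugate of Wang's transform by Verdier duality. In characteristic $p$ it therefore agrees on monodromic complexes with the Fourier--Deligne transform, up to shift and twist \cite[Corollary 4.5]{Wan15}.

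\section{The local equivalence}\label{sec:local}

\subsection{Stating the equivalence}
Let $p:E\to X$ be a vector bundle on a scheme, with dual $\pi:E^\vee\to X$. Let $s$ be a section of $E$, with classical zero locus $Z$. Put
\[\Phi_s(\F)=\varphi_{\ts}(\pi^!\F).\]
Over $X\setminus Z$ the map $(\pi,\ts)$ is smooth. By \eqref{eq:acyclic}, $\Phi_s(\F)$ is supported on $E^\vee|_Z$, which is the classical truncation of $N^\vee_{Z(s)/X}$.

\begin{thm}\label{thm:local}
There is a natural isomorphism $\alpha_s:\Phi_s(\F)\to\mu_{Z(s)/X}\F$.
\end{thm}

\subsection{Obtaining the comparison map}
Regard $\F_D$, with $D$ as in \eqref{eq:D}, as a sheaf on the bundle $E\times\A^1$ over $X\times\A^1$. Over $t\neq0$, the scheme $D$ is the image of the section $s/t$. So on $E^\vee\times\Gm$ base change gives
\[\Four(\F_D)\simeq\sHom\bigl((\ts/t)^*\K,\ (\pi^!\F)_{E^\vee\times\Gm}\bigr).\]
By Lemma~\ref{lem:kernel}, applied over $E^\vee$, this is the extension by zero of $(\pi^!\F)_{E^\vee\times\Gm}$ from the complement of the graph $t=\ts$. By \eqref{eq:N} and proper base change for the graph,
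\begin{equation}\label{eq:psifour}
\psi_t\Four(\F_D)\simeq\fib(\pi^!\F\to\psi_{\ts}\,\pi^!\F).
\end{equation}
Since $\ts$ vanishes on $E^\vee|_Z$, the restriction of this object to $E^\vee|_Z$ is $\Phi_s(\F)$. We define $\alpha_s$ to be the restriction to $E^\vee|_Z$ of
\[\gamma:\psi_t\Four(\F_D)\to\Four(\psi_t\F_D)=\mu_{Z(s)/X}\F.\]

\subsection{Nearby cycles at the boundary}
For constant coefficients, the next lemma is close to Ayoub's computation for semistable schemes \cite[\S3.3]{Ayo07}.

\begin{lem}\label{lem:key}
Let $a$ be a function on a scheme $X'$, with zero locus $Z'$, and let $\G\in\Shv(X')$. Let $y$ be the coordinate on $\A^1$. Then
\[M=\psi_{ay}(\G_{X'\times\A^1})|_{Z'\times\A^1}\]
is the $*$-extension of its restriction to $Z'\times\Gm$.
\end{lem}

\begin{proof}
Write $0$ for the zero section and $q$ for the projection of the affine line, over either $X'$ or $Z'$. We must show that $0^!M=0$. Put $M_\alpha=\theta_{\alpha*}\theta_\alpha^*\G_{X'\times\A^1}$, so that $M=\varinjlim M_\alpha|_{Z'\times\A^1}$.

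In the algebraic setting, the action $y\mapsto c^{n_\alpha}y$ of $\Gm$ lifts to the cover $\{w^{n_\alpha}=ay\}$ by $w\mapsto cw$. In the Betti setting, scaling of $y$ by $\mathbb R^+$ lifts to the exponential cover. So $M_\alpha$ and its restriction to $Z'\times\A^1$ are conic in the sense of the appendix. By Lemma~\ref{lem:contract}, the functors $0^!$ and $q_!$ agree on both. As $q_!$ commutes with base change,
\[0^!(M_\alpha|_{Z'\times\A^1})\simeq(0^!M_\alpha)|_{Z'}.\]
The right side vanishes, because $\theta_\alpha$ factors through $\{y\neq0\}$. Finally, $0^!$ preserves colimits in the algebraic setting, and in the Betti setting there is only one index.
\end{proof}

\begin{lem}\label{lem:compactify}
Let $W\xrightarrow{k}\overline W\xrightarrow{\bar w}P$ be an open immersion and a proper map of $X$-schemes, with composite $w$. Let $g$ be a function on $P$. Assume:
\begin{enumerate}[(a)]
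\item $k$ and $\bar w$ are isomorphisms over $\{g\ne0\}$;
\item the zero locus of $g$ in $W$ lies over $Z$;
\item $\overline W\setminus W$ is covered by open subsets $X'\times\A^1$ of $\overline W$, with $X'$ an $X$-scheme, on which $W=\{y\neq0\}$ and $g=ay$ for a function $a$ on $X'$ cutting out the preimage of $Z$.
\end{enumerate}
Then the exchange map $\psi_g(\F_P)\simeq\psi_g(w_*\F_W)\to w_*\psi_g(\F_W)$ is invertible over $Z$.
\end{lem}

\begin{proof}
Put $M=\psi_g(\F_{\overline W})$. By (a) and proper base change, the map is $\bar w_*$ applied to $M\to k_*k^*M$. Restriction over $Z$ commutes with $\bar w_*$. By (b), $k^*M$ is supported over $Z$, so here restriction over $Z$ also commutes with $k_*$. Now apply (c) and Lemma~\ref{lem:key}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
Let $H=\{m=1\}\subset E\times_XE^\vee$, with projections $r:H\to E$ and $q:H\to E^\vee$. The map $(\pr_1,m)$ is smooth along $H$; in particular $r$ is smooth. By Lemma~\ref{lem:kernel}, $\sHom(m^*\K,\pr_1^*\G)$ is the fiber of the restriction $\pr_1^*\G\to r^*\G$. Hence
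\[\Four(\G)\simeq\fib(\pi^*p_*\G\to q_*r^*\G)\otimes\pi^!\one.\]

The same holds with a parameter $t$. By smooth base change, and proper base change for the inclusion of $H$, the functor $\psi_t$ commutes with $\G\mapsto\fib(\pr_1^*\G\to r^*\G)$. The resulting isomorphism is the exchange map used in $\gamma$, since the two agree off $H$ and the objects are extended by zero. So $\gamma$ is induced by the two exchange maps
\begin{equation}\label{eq:two}
\psi_t\,p_*\F_D\to p_*\psi_t\F_D,\qquad \psi_t\,q_*r^*\F_D\to q_*\psi_t\,r^*\F_D.
\end{equation}
It suffices to show that both are invertible over $Z$.

Let $\widetilde X$ be the scheme of pairs $(x,l)$, where $l\subset E_x$ is a line containing $s(x)$. It is closed in the projectivization of $E$. Locally on $\widetilde X$, choose a generator $u$ of $l$ and write $s=au$. Then $a$ cuts out the preimage of $Z$.

\subsubsection*{The first map}
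Take $P=X\times\A^1$, $g=t$ and $W=D$. Let $\overline W$ be the scheme of triples $(x,t,l')$, where $l'\subset E_x\oplus\OO$ is a line containing $(s(x),t)$. It is proper over $P$, and $D$ is the open subset where $l'$ has a generator $(\xi,1)$. Conditions (a) and (b) of Lemma~\ref{lem:compactify} are clear. Near the boundary, $l'$ projects isomorphically to a line $l\subset E_x$, and so has a generator $(u,y)$. The incidence condition reads $(s,t)=a(u,y)$. Thus $\overline W$ is locally $\widetilde X\times\A^1$ with $t=ay$, which is (c).

\subsubsection*{The second map}
The sheaf $r^*\F_D$ is $\F_W$, where
\[W=\{(x,\xi,\lambda,t):s(x)=t\xi,\ \lambda(\xi)=1\}.\]
On $W$ we have $t=\ts(x,\lambda)$, so $W\to E^\vee\times\A^1$ factors through the graph of $\ts$. The second map in \eqref{eq:two} is therefore the map of Lemma~\ref{lem:compactify} for $P=E^\vee$ and $g=\ts$.

Take $\overline W=\widetilde X\times_XE^\vee$. The function $y=\lambda(u)$ is locally one of a system of linear coordinates on $\overline W$ over $\widetilde X$, and $\ts=ay$. The open subset $\{y\neq0\}$ is identified with $W$ by $\xi=u/y$. If $\ts\neq0$, then $a$ and $y$ are invertible and $l$ is spanned by $s$; this gives (a). Condition (b) follows from $s=t\xi$. Condition (c) holds with $X'$ the product of an open subset of $\widetilde X$ and the affine space of the remaining coordinates. This completes the proof. \qed

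\medskip
The first map in \eqref{eq:two}, together with \eqref{eq:N} and with \eqref{eq:four} for $E\to0$, also computes the restriction to the zero section (compare \cite[\S8]{Ver83}):
\begin{equation}\label{eq:zero}
0^!\Phi_s(\F)\simeq p_*\Sp_{Z(s)/X}\F\simeq\F_Z.
\end{equation}

\subsection{Compatibilities}

\begin{prop}\label{prop:compat}
Under the isomorphisms $\alpha$, the map $\eta$ has the following descriptions.
\begin{enumerate}[(i)]
\item Let $h:X'\to X$ be smooth and $s'=h^*s$. Then $\eta$ is the smooth base change isomorphism $h^*\Phi_s(\F)\simeq\Phi_{s'}(\F_{X'})$.
\item Let $b:E\to E'$ be a subbundle and $s'=bs$. Then $\eta$, for $Z(s)\to Z(s')$, is the smooth base change isomorphism $\Phi_{s'}(\F)\simeq(b^\vee)^!\Phi_s(\F)$.
\item Let $\iota:X\to X'$ be the zero locus of a non-zero-divisor $x$. Suppose $(E,s)$ is extended to $X'$, and put $s'=(s,x)$, so that $Z(s')=Z(s)$. Let $d:E^\vee\times\A^1\to E^\vee$ be the projection. Then for $\F\in\Shv(X')$, the map $\eta$ is the composite
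\[\Phi_{s'}(\F)\to\Phi_{s'}(\iota_*\F_X)\simeq\Phi_{(s,0)}(\F_X)\simeq d^!\Phi_s(\F_X)\]
of the unit, proper base change and smooth base change.
\end{enumerate}
\end{prop}

\begin{proof}
Both $\gamma$ and \eqref{eq:psifour} commute with smooth pullback and proper direct image in $X$. Hence so does $\alpha$. This gives (i).

In (ii), the deformation space of $s'$ is $b(D)$. Since $\gamma$ is compatible with \eqref{eq:four}, the map $\eta$ corresponds to $\psi_t$ of the isomorphism $\Four(b_*\F_D)\simeq(b^\vee)^!\Four(\F_D)$, followed by smooth base change. Over $t\neq0$, both sides of this isomorphism are extended by zero from the complement of the graph. On that complement the kernel is trivial, and the isomorphism is the evident one, $(\pi b^\vee)^!\F\simeq(b^\vee)^!\pi^!\F$. This gives (ii).

In (iii), the map of deformation spaces is a closed immersion, equal to $\iota\times\id$ over $t\neq0$. So \eqref{eq:spex} is the specialization of the unit $\F\to\iota_*\F_X$, followed by proper base change for $\iota$ and for $E\to E\oplus\OO$. Now use (ii) and the compatibility of $\alpha$ with $\iota_*$.
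\end{proof}

\section{The global equivalence}\label{sec:global}

Fix an lfp morphism $Y\to B$. Treating components separately, we assume that $v$ is constant. Let $\X$ be the classical truncation of $T^*[-1](Y/B)$.

\subsection{Local models}

\begin{defn}\label{def:chart}
A \emph{Kuranishi chart} $c$ consists of:
\begin{itemize}
\item smooth maps $B_c\to B$ and $Y_c\to Y\times_BB_c$, with $B_c$ and $Y_c$ affine;
\item a closed immersion over $B_c$ of $Y_c$ into a smooth affine $B_c$-scheme $U$;
\item a vector bundle $E$ on $U$ and a map $E^\vee\to\I:=\fib(\OO_U\to\OO_{Y_c})$ which is surjective on $\pi_0$.
\end{itemize}
All ranks and relative dimensions are required to be constant. We write $s$ for the section of $E$ given by $E^\vee\to\I\to\OO_U$.
\end{defn}

Any pair $(B_c,Y_c)$ as above extends to a chart. A chart determines a map $Y_c\to Z(s)$. The cofiber of $\OO_{Z(s)}\to\OO_{Y_c}$ is $2$-connective, by the surjectivity on $\pi_0\I$. We do not ask this map to be an isomorphism, and this is what allows $Y$ not to be quasi-smooth.

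Let $\X_c$ be the truncation of $N^\vee_{Y/B}\times_YY_c$, with its smooth map $h:\X_c\to\X$. The squares
\begin{equation}\label{eq:squares}
(Y\to B)\longleftarrow(Y_c\to U)\longrightarrow(Z(s)\to U)
\end{equation}
give linear maps
\[N^\vee_{Y/B}\times_YY_c\xrightarrow{\ d\ }N^\vee_{Y_c/U}\xleftarrow{\ d'\ }E^\vee|_{Y_c}.\]
Let $R_c$ be the truncation of their fiber product, with projections $\rho:R_c\to\X_c$ and $k:R_c\to E^\vee$.

\begin{lem}\label{lem:R}
The maps $d'$ and $\rho$ are torsors under a vector bundle stack. The map $k$ identifies $R_c$ with the critical locus of $\ts$ relative to $B_c$. For $\F\in\Shv(B_c)$, the sheaf $\Phi_c:=\Phi_s(\F_U)$ is supported on $R_c$.
\end{lem}

\begin{proof}
The fiber of $\LL_{Z(s)/U}[-1]|_{Y_c}\to\LL_{Y_c/U}[-1]$ is $\LL_{Y_c/Z(s)}[-2]$, which is connective. This proves the first claim. Since $Y_c\to Y\times_BB_c$ is smooth, $\X_c$ is also the truncation of $N^\vee_{Y_c/B_c}$. By the triangle $\LL_{Y_c/B_c}[-1]\to\LL_{Y_c/U}[-1]\to\Omega_{U/B_c}|_{Y_c}$, the scheme $R_c$ is cut out in $E^\vee$ by $s=0$ and $\lambda\circ ds=0$. These are the equations of the relative critical locus. Away from it, $E^\vee\to B_c\times\A^1$ is smooth, so \eqref{eq:acyclic} gives the last claim.
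\end{proof}

As in \cite{BBDJS15,Kin22}, we compare charts through a few elementary operations. A \emph{move} $c'\to c$ is one of the following, up to isomorphism of charts.
\begin{enumerate}[(M1)]
\item \emph{Pullback.} Take smooth maps $B_{c'}\to B_c$ and $U'\to U\times_{B_c}B_{c'}$, and pull back $Y_c$ and $E^\vee\to\I$ to $U'$.
\item \emph{Adding equations.} Precompose $E^\vee\to\I$ with a surjection $E'^\vee\to E^\vee$.
\item \emph{Stabilization.} Take $U'=U\times\A^1$ with new coordinate $x$, embed $Y_c$ in $\{x=0\}$, and take $s'=(s,x)$. The new function is $\ts+xy$.
\end{enumerate}
Each move gives a smooth map $R_{c'}\to R_c$ over $\X$, which is an isomorphism for (M3). Its \emph{transition map}, relating $\Phi_c$ and $\Phi_{c'}$, is the map written in Proposition~\ref{prop:compat}(i), (ii) or (iii) respectively. In the last case we $!$-restrict to $y=0$. These maps are defined in terms of vanishing cycles alone.

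\begin{thm}\label{thm:charts}
For every Kuranishi chart there is a natural isomorphism
\[\omega_c:\rho^!h^*\mu_{Y/B}\F\simeq\varphi_{\ts}(\pi^!\F_U).\]
For every move $c'\to c$, the isomorphisms $\omega_c$ and $\omega_{c'}$ differ by the transition map. In particular, the transition maps are invertible.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:eta}(a) to the left square of \eqref{eq:squares} and Proposition~\ref{prop:eta}(b) to the right square. This gives
\begin{equation}\label{eq:chain}
\rho^!h^*\mu_{Y/B}\F\simeq\rho^!d^!\mu_{Y_c/U}\F_U\simeq k^!d'^!\mu_{Y_c/U}\F_U\simeq k^!\mu_{Z(s)/U}\F_U.
\end{equation}
The last term is $\Phi_c$, by Theorem~\ref{thm:local} and Lemma~\ref{lem:R}. This defines $\omega_c$.

A move gives a morphism between the two diagrams \eqref{eq:squares} which is the identity on $Y\to B$. For (M1) it comes from $U'\to U$, for (M2) from $Z(s)\to Z(s')$, and for (M3) from the zero section $U\to U'$. Since $\eta$ is compatible with composition, the two chains \eqref{eq:chain} differ by the map $\eta$ relating $Z(s)\to U$ and $Z(s')\to U'$. Proposition~\ref{prop:compat} identifies that map with the transition map.
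\end{proof}

\subsection{Gluing local statements}
The \emph{type} of a chart is the element $\tau=(\tau_1,\dots,\tau_4)\in\Z^4$ defined by
\[\dim(B_c/B)=\tau_1,\quad\dim(Y_c/Y\times_BB_c)=\tau_2,\quad\dim(U/B_c)=\tau_2+\tau_3,\quad\operatorname{rk}E=\tau_3+\tau_4.\]
We order types componentwise. The move (M1) can only increase $\tau_1$ and $\tau_2$, the move (M2) can only increase $\tau_4$, and (M3) increases $\tau_3$ by one.

Fix a nonempty chart $c_0$, and call a chart $c$ \emph{large} if $\tau(c)\ge\tau(c_0)$. Every chart can be made large by moves for which $R_{c'}\to R_c$ is surjective. The next lemma glues local sections, and also disposes of constants that depend only on dimensions.

\begin{lem}\label{lem:glue}
Let $\HH$ be a sheaf of sets on the site of smooth $\X$-schemes such that $\HH(T)\to\HH(\A^1_T)$ is always bijective. Let an abelian group $A$ act on $\HH$. Suppose given $\beta_c\in\HH(R_c)$ for all large charts, invariant under isomorphisms of charts, with $\beta_{c_0}$ having trivial stabilizer. Suppose that for every move between large charts,
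\[\beta_{c'}=\epsilon\cdot\beta_c|_{R_{c'}},\]
where $\epsilon\in A$ depends only on the kind of move and on the two types. Then there are elements $\nu(\tau)\in A$ and a section $\beta\in\HH(\X)$ such that $\beta_c=\nu(\tau(c))\cdot\beta|_{R_c}$ for all large $c$.
\end{lem}

\begin{proof}
\emph{Step 1: removing the constants.} For $\tau\ge\tau(c_0)$, build a chart $c_\tau$ of type $\tau$ from $c_0$ by taking products with affine spaces, stabilizing, and adding zero equations. Then $R_{c_\tau}$ is an affine space over $R_{c_0}$. So there is a unique $\nu(\tau)\in A$ with $\beta_{c_\tau}=\nu(\tau)\beta_{c_0}|_{R_{c_\tau}}$. Every kind of move, with any possible pair of types $\tau',\tau$, is realized by a move $c_{\tau'}\to c_\tau$ over $c_0$. Hence $\epsilon=\nu(\tau')/\nu(\tau)$. After dividing $\beta_c$ by $\nu(\tau(c))$, we may assume that all $\epsilon$ are trivial.

\emph{Step 2: descent to $\X_c$.} The map $\HH(\X_c)\to\HH(R_c)$ is bijective. Indeed, locally over a scheme $T$, the torsor $\rho$ is $\Tot(V)\to T$, and there is a smooth surjection $\A^N_T\to\Tot(V)$. In $\HH(T)\to\HH(\Tot V)\to\HH(\A^N_T)$, the composite is bijective and the second map is injective. So we may regard $\beta_c$ as a section over $\X_c$.

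\emph{Step 3: this section depends only on $(B_c,Y_c)$.} For fixed $U$, consider two maps $E_i^\vee\to\I$. Each factors through the other, because the $E_i^\vee$ are projective and the maps are surjective on $\pi_0$. So $E_1^\vee\oplus E_2^\vee\to\I$ is obtained from either by (M2).

Given two embeddings $U_1$ and $U_2$, compare each with the diagonal embedding in $U'=U_1\times_{B_c}U_2$. By (M1) the question is Zariski local. Choose an \'etale map $U'\to U_1\times\A^N$ over $U_1$. After subtracting functions on $U_1$ from the coordinates, we may assume that $Y_c$ maps to $U_1\times\{0\}$. After shrinking $U'$, we may assume that $Y_c$ is the full preimage of $Y_c\times\{0\}$. So some chart with ambient scheme $U'$ arises from the given chart on $U_1$ by $N$ moves (M3) and one move (M1). The same holds for $U_2$.

\emph{Step 4: overlaps.} Let $B'\to B_c$ and $Y'\to Y_c\times_{B_c}B'$ be smooth, with $B'$ and $Y'$ affine. Zariski locally, $Y'$ is the pullback of a smooth scheme over $U\times_{B_c}B'$, as one sees by lifting a standard smooth presentation. By (M1), the section attached to $(B',Y')$ is the restriction of $\beta_c$. For two large charts $c_1,c_2$, the morphism $Y_{c_1}\times_YY_{c_2}\to B_{c_1}\times_BB_{c_2}$ is covered by pairs $(B',Y')$ of this kind over both charts. So the sections agree on overlaps. The $\X_c$ cover $\X$, so they glue.
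\end{proof}

\begin{cor}\label{cor:perv}
Work in the Betti setting, or with \'etale sheaves over an algebraically closed field. Then $\mu_{Y/B}[v]$ preserves constructibility and is perverse $t$-exact. For $\F$ perverse, $\mu_{Y/B}\F$ is determined up to unique isomorphism by the conclusion of Theorem~\ref{thm:charts}.
\end{cor}

\begin{proof}
The map $\rho$ has relative dimension $\operatorname{rk}\LL_{Y_c/Z(s)}=v+\tau_4$. So $\omega_c$ can be rewritten, ignoring Tate twists, as
\begin{equation}\label{eq:shift}
(\mu_{Y/B}\F[v])_{R_c}[\dim(R_c/\X)]\simeq\varphi_{\ts}\bigl(\F_{E^\vee}[\dim(E^\vee/B)]\bigr).
\end{equation}
Vanishing cycles preserve constructibility and are $t$-exact, which gives the first claim. Isomorphisms between two perverse sheaves form an $\A^1$-invariant sheaf of sets. So the second claim is Lemma~\ref{lem:glue} with $A$ trivial.
\end{proof}

\subsection{The perverse pullback}
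For the rest of this section we work in the Betti setting. We recall what we need from the construction of \cite{KKPS25a}, which for $B$ a point is that of \cite{BBDJS15,BBBBJ15}.

The Liouville form gives $\varpi:\X\to B$ a relative d-critical structure. A \emph{critical chart} consists of smooth maps from schemes, $B'\to B$ and $R\to\X'=\X\times_BB'$, and a presentation of $R$ as the relative critical locus of a function $g$ on a smooth $B'$-scheme $P$. The d-critical structure must be the class of $g$ modulo the square of the ideal of $R$. We only use charts with $g|_R=0$. Write $K$ for relative canonical bundles.

\begin{enumerate}[(P1)]
\item There is a line bundle $K^\vir$ on $\X^\red$, with an isomorphism $K^\vir\otimes K_{R/\X'}^{\otimes2}\simeq K_{P/B'}^{\otimes2}$ on $R^\red$ for each critical chart. An \emph{orientation} is a line bundle $L$ with an isomorphism $o:L^{\otimes2}\simeq K^\vir$. It determines the $\{\pm1\}$-torsor $Q$ of isomorphisms $L\otimes K_{R/\X'}\simeq K_{P/B'}$ with the prescribed square.
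\item For $\F\in\Perv(B)$, the perverse sheaf $\varpi^\varphi\F$ comes with natural isomorphisms
\[(\varpi^\varphi\F)_R[\dim(R/\X)]\simeq\varphi_g(\F_P[\dim(P/B)])\otimes_{\{\pm1\}}Q.\]
\item Under smooth pullback of a critical chart, the isomorphisms in (P1) are related by the determinant of the cotangent sequence, and those in (P2) by smooth base change.
\item Under passage to $(P\times\A^2,g+xy)$, the isomorphisms in (P1) are related by a fixed multiple of $(dx\wedge dy)^{\otimes2}$. A square root of this multiple identifies the torsors $Q$, and determines a generator of $\varphi_{xy}(\Z[2])\simeq\Z$. The isomorphisms in (P2) are related by this generator and the Thom--Sebastiani isomorphism \cite{Mas01}.
\end{enumerate}
Normalizations in the literature differ by constants depending only on dimensions. By Lemma~\ref{lem:glue}, such constants will not matter.

The \emph{canonical orientation} has $L=\det\LL_{Y/B}$. It is the composite $L^{\otimes2}\simeq\det\LL\simeq K^\vir$, where $\LL$ is the cotangent complex of $T^*[-1](Y/B)$ over $B$. The first isomorphism comes from the cotangent triangle of the projection to $Y$. The second is described at a point $\zeta$ by identifying both sides with $\det(\tau^{\ge0}(\LL|_\zeta))^{\otimes2}$, using the symplectic form on one side and a critical chart minimal at $\zeta$ on the other. Here conventions differ by signs and powers of $2$.

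\begin{thm}\label{thm:global}
For the canonical orientation, there is an isomorphism $\varpi^\varphi\F\simeq\mu_{Y/B}\F[v]$, natural in $\F\in\Perv(B)$. If $e$ is a field, it extends to an isomorphism of functors on $D^b_c(B)$.
\end{thm}

\begin{proof}
\emph{Step 1: Kuranishi charts give critical charts.} The Liouville form is the tautological section of $\LL_{Y/B}[-1]$, mapped to the cotangent complex of the total space. By the definition of $R_c$ as a fiber product, its pullback to $R_c$ comes from the tautological section $\lambda$ of $\LL_{Z(s)/B_c}[-1]=[E^\vee\to\Omega_{U/B_c}]$. Let $J$ be the ideal of $R_c$ in $E^\vee$. The image of $\lambda$ in $H^{-1}(\LL_{R_c/B_c})\subset J/J^2$ is $\sum\lambda_i[s_i]=[\ts]$. So $(E^\vee,\ts)$ is a critical chart. (With the opposite sign convention for the Liouville form, compose with the antipode.)

\emph{Step 2: the orientation.} The relative tangent complex of $\rho$ is $\LL_{Y_c/Z(s)}[-2]$. The cotangent triangles therefore give
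\begin{align*}
\delta_c:\ L\otimes K_{R_c/\X\times_BB_c}&\simeq\det\LL_{Y_c/B_c}\otimes(\det\LL_{Y_c/Z(s)})^{-1}\\
&\simeq\det\LL_{Z(s)/B_c}\simeq K_{U/B_c}\otimes\det E\simeq K_{E^\vee/B_c}.
\end{align*}
Determinants are compatible with nine-term diagrams of triangles, up to Koszul signs determined by the ranks. So, up to a sign depending only on the types, $\delta_{c'}$ is obtained from $\delta_c$ by the cotangent sequence for (M1) and (M2), and by multiplication with $dx\wedge dy$ for (M3).

Let $o_c:L^{\otimes2}\simeq K^\vir$ be the isomorphism on $R_c^\red$ for which $\delta_c$ is a section of $Q$. By (P3) and (P4), a move changes $o_c$ by a constant depending only on its kind and on the types. Units on reduced schemes are $\A^1$-invariant, so Lemma~\ref{lem:glue} applies with $A=\C^\times$. It gives an orientation $o$ with $o_c=\nu(\tau(c))\,o|_{R_c}$ for large $c$. Choose a square root of each $\nu(\tau)$ and rescale $\delta_c$ accordingly. This trivializes the torsors $Q$ of $o$, and moves respect the trivializations up to signs depending only on the kind and the types.

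We check that $o$ is isomorphic to the canonical orientation. Their ratio is a unit on $\X^\red$. It is constant on the fibers of $\X\to Y$, which are covered by affine spaces. Let $\zeta$ be the point of the zero section over $z\in Y$, and put $V=\LL_{Y/B}|_z$. Then $\LL|_\zeta=V\oplus V^\vee[1]$, with the tautological pairing. Choose a Kuranishi chart with $ds=0$ at a point over $z$; one exists, by cutting $U$ down by equations with independent differentials. It gives a critical chart minimal at $\zeta$. Up to signs and powers of $2$, both $o_c$ and the canonical orientation at $\zeta$ are then the square of
\[\det V\simeq\det(\tau^{\geq0}V)\otimes\det((\tau^{<0}V)^\vee[1])=\det(\tau^{\ge0}(\LL|_\zeta)).\]
Also $o_c/o$ lies in a countable set of constants, as one sees by making $c$ large. So the ratio takes countably many values, and is locally constant. It therefore has a square root, and the two orientations are isomorphic.

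\emph{Step 3: the local isomorphisms.} Combine \eqref{eq:shift}, (P2) and the trivializations of Step 2. For each large chart we get an isomorphism, natural in $\F$,
\[\beta_c:(\mu_{Y/B}\F[v])_{R_c}\simeq(\varpi^\varphi\F)_{R_c}.\]
We claim that moves respect the $\beta_c$ up to signs depending only on the kind and the types. For (M1) and (M2), both sides are glued by smooth base change, by Theorem~\ref{thm:charts} and (P3).

For (M3), consider on $\A^2$ the restriction and Gysin maps
\begin{equation}\label{eq:zigzag}
e_{\A^2}[2]\longrightarrow e_{\{x=0\}}[2]\longleftarrow e_{\{x=y=0\}}.
\end{equation}
The transition map is obtained by applying $\varphi_{\ts+xy}(\pi^!\F_U\boxtimes-)$ to \eqref{eq:zigzag}, taking the $!$-restriction to $x=y=0$, and inverting the second arrow. The Thom--Sebastiani isomorphism is natural in both sheaves, and is the evident identification when one of them is the skyscraper at the origin. So it carries the transition map to the product of $\id_{\Phi_c}$ with the transition map $\varphi_{xy}(e[2])\simeq e$ for the trivial chart of a point. The latter is defined and invertible over $\Z$. It thus agrees with the generator in (P4) up to a fixed sign. This proves the claim.

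\emph{Step 4: gluing.} Let $\HH$ be the sheaf of natural isomorphisms between the two functors of $\F\in\Perv(B)$, and let $A=\{\pm1\}\subset e^\times$. Some perverse sheaf on $B$ has a shift of $e$ as its stalk at a point in the image of $Y_{c_0}$: extend the constant sheaf from a smooth stratum. By \eqref{eq:zero}, the stabilizer of $\beta_{c_0}$ is then trivial. Lemma~\ref{lem:glue} gives the required isomorphism.

\emph{Step 5: complexes.} Let $e$ be a field. For a smooth affine $B$-scheme $B'$, the Kuranishi charts of $Y\times_BB'\to B'$ are charts of $Y\to B$. Using the signs found in Step 4 for all $B'$, we obtain isomorphisms of functors on $\Perv(B')$, compatible with smooth pullback in $B'$. By Beilinson's theorem \cite{Bei87}, $D^b_c(B')\simeq D^b(\Perv(B'))$. By the universal property of the bounded derived category \cite[\S7.4]{BCKW19}, restriction to the heart is fully faithful on $t$-exact functors out of this category. So our isomorphisms, and their compatibilities, extend uniquely to $D^b_c(B')$. Both functors commute with smooth base change in $B$, by Proposition~\ref{prop:eta}(a) and \cite[Theorem A]{KKPS25a}. Passing to the limit over $B'$ finishes the proof.
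\end{proof}

\section{Microlocal homology in all characteristics}\label{sec:arith}

\subsection{Smooth ambient schemes}
Let $Y\to X\to B$ be lfp morphisms, with $X$ and $B$ schemes, and let $d:N^\vee_{Y/B}\to N^\vee_{Y/X}$. The map $\eta$ is adjoint to
\[\eta^\flat:d_!\mu_{Y/B}\F\to\mu_{Y/X}\F_X.\]
These maps are compatible with composition. By Proposition~\ref{prop:eta}(a), their invertibility can be checked smooth locally on $Y$, and Zariski locally on $X$ and $B$.

\begin{lem}\label{lem:smoothambient}
If $X\to B$ is smooth, then $d$ is a closed immersion and $\eta^\flat$ is invertible.
\end{lem}

\begin{proof}
The source of $d$ is the zero locus of a linear map from $N^\vee_{Y/X}$ to the vector bundle $\Omega_{X/B}|_Y$. By Proposition~\ref{prop:eta}(a), $\eta$ is invertible. So it suffices to show that $\mu_{Y/X}\F_X$ is supported on the image of $d$. We may assume that $Y$, $X$ and $B$ are affine. A chart for $Y\to X$ with $Y_c=Y$ and base $X$ is also a chart for $Y\to B$ with base $B$, and the two have the same sheaf $\Phi_c$. By Lemma~\ref{lem:R}, this sheaf is supported on the critical locus relative to $B$. That locus is the preimage of the image of $d$, so Theorem~\ref{thm:charts} concludes.
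\end{proof}

This shows that microlocal homology is intrinsic in every sheaf theory with \'etale descent.

\begin{cor}
Let $X$ be smooth over $S$, let $f:X\to V=\A^n_S$ be proper, and let $Z$ be its derived zero fiber. For $\Lambda\subset V^\vee$ closed, with preimage $\widetilde\Lambda$ in $T^*[-1](Z/S)$,
\[\Gamma_\Lambda(V^\vee;\mu_{0/V}f_*\one)\simeq\Gamma_{\widetilde\Lambda}(T^*[-1](Z/S);\mu_{Z/S}\one).\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:local} and proper base change for $\varphi$, the sheaf $\mu_{0/V}f_*\one$ is the direct image of $\mu_{Z/X}\one$ under $Z\times_SV^\vee\to V^\vee$. Now apply Lemma~\ref{lem:smoothambient}.
\end{proof}

\subsection{Wild ramification}
In this subsection we use \'etale sheaves over an algebraically closed field $k$ of characteristic $p$. Let $\Psi$ be the full nearby cycles functor. The scaling argument below is in the spirit of \cite{Ver83}.

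\begin{prop}\label{prop:tame}
For bounded constructible $\F$, replacing $\psi$ by $\Psi$ changes neither $\Phi_s(\F)$ nor $\Sp_{Y/B}\F$. Thus Theorems~\ref{thm:local} and~\ref{thm:charts} hold for the full nearby and vanishing cycles.
\end{prop}

\begin{proof}
By the proof of Proposition~\ref{prop:eta}, the claim for $\Sp$ reduces on charts to the scheme $D$ of \eqref{eq:D}. Each of $(E^\vee,\ts)$ and $(D,t)$ is a scheme with a function $g$ and a $\Gm$-action that scales $g$ with weight one. In each case the action preserves the sheaf $\G$ in question. Since $\psi_g\G$ is the complex of invariants of wild inertia in $\Psi_g\G$, it suffices to show that wild inertia acts trivially on the cohomology sheaves of $\Psi_g\G$.

These sheaves are constructible, and finitely many are nonzero \cite{Del77}. So the kernel of the inertia action on their sum defines a finite Galois extension $F$ of $k(\!(t)\!)$. By transport of structure, $F$ is stable under every automorphism of the separable closure which extends a substitution $t\mapsto ct$ with $c\in k^\times$. Let $F_1=k(\!(u)\!)$, with $u$ a root of $t$, be the maximal tame subextension. If $F\neq F_1$, the classes split by $F$ form a finite nonzero subgroup of
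\[H^1(F_1,\Z/p)\simeq\bigoplus_{i>0,\ p\nmid i}k\,u^{-i}.\]
This subgroup is stable under $u\mapsto cu$ for all $c\in k^\times$. But every nonzero element has an infinite orbit. Hence $F=F_1$.
\end{proof}

For $B$ smooth over $k$, Beilinson's singular support $SS(\F)\subset T^*B$ has the following property \cite{Bei16}. If $P\to B$ is smooth and $g$ is a function on $P$ whose differential avoids the pullback of $SS(\F)$, then $g$ is locally acyclic for $\F_P$.

\begin{cor}\label{cor:ss}
Let $B$ be a smooth $k$-variety, $\F\in D^b_c(B)$, and $Y\to B$ any lfp morphism. Then $\mu_{Y/B}\F$ is supported on the preimage of $SS(\F)$ under $N^\vee_{Y/B}\to T^*B$.
\end{cor}

\begin{proof}
At a point of $R_c$, the differential of $\ts$ is, up to sign, the pullback of the image of that point in $T^*B$. If the image is not in $SS(\F)$, then $\ts$ is locally acyclic near the point, so $\Phi_c$ vanishes there. Apply Theorem~\ref{thm:charts}.
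\end{proof}

\subsection{Regular ambient schemes}
We now use \'etale sheaves over any base as in Example~\ref{ex:etale}.

\begin{lem}\label{lem:purity}
Let $g$ be a function on a scheme $P$, and let $z$ be a point at which $P$ is regular and $g$ belongs to a regular system of parameters. Then $\varphi_g(e)$ vanishes at $z$.
\end{lem}

\begin{proof}
Let $A$ be the strict henselization at $z$, and put $A_n=A[w]/(w^n-g)$. This ring is regular and strictly henselian, and $A_n/w$ is regular. By Gabber's absolute purity theorem \cite{Fuj02}, the cohomology of $A_n[1/w]$ is $e$ in degree $0$, is generated by the Kummer class of $w$ in degree $1$, and vanishes in other degrees. The Kummer class dies when $n$ is multiplied by $\ell^k$.
\end{proof}

\begin{thm}\label{thm:regular}
Let $X\to B$ be a morphism of regular schemes, and let $Y\to X$ be lfp. Then $\eta^\flat:d_!\mu_{Y/B}(e)\to\mu_{Y/X}(e)$ is invertible.
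\end{thm}

\begin{proof}
\emph{Reductions.} Locally, $X\to B$ is a composite of inclusions of regular principal divisors in regular schemes, followed by a smooth map. In particular it is lfp. By Lemma~\ref{lem:smoothambient}, we may assume that $X=\{x=0\}$ is a regular divisor in $B$ and that everything is affine.

Choose a chart for $Y\to X$ with $U=\A^N_X$ and $E$ trivial, and extend $s$ to $U'=\A^N_B$. Then $s'=(s,x)$ gives a chart for $Y\to B$. Direct image along a closed immersion is conservative, so by Lemma~\ref{lem:smoothambient} we may replace $X\to B$ by $U\to U'$. The base change of $d$ along the smooth surjection $E^\vee|_Y\to N^\vee_{Y/U}$ is the projection $E^\vee|_Y\times\A^1\to E^\vee|_Y$. So by Proposition~\ref{prop:eta}(b) we may replace $Y$ by $Z(s')$.

Let $P$ be the total space of $E^\vee$ over $U'$, with the function $g=\ts$, and let $P_0=\{x=0\}\subset P$. Both schemes are regular. Let $\G$ be the constant sheaf on $P\setminus P_0$, extended by zero, and now write $d:P\times\A^1\to P$ for the projection. By Proposition~\ref{prop:compat}(iii) and the isomorphism $d_!d^!\simeq\id$, it remains to prove
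\begin{equation}\label{eq:goal}
d_!\,\varphi_{g+xy}(\G_{P\times\A^1})=0.
\end{equation}

\emph{Compactification.} Let
\[\Gamma=\{xy+(g-t)y_0=0\}\subset P\times\mathbb P^1\times\A^1,\]
where $[y:y_0]$ are the coordinates on $\mathbb P^1$. The open subset $\{y_0\neq0\}$ is $P\times\A^1$, with $t=g+xy$. Its complement is $\Gamma_\infty=\{x=y_0=0\}\simeq P_0\times\A^1$. The projection $\bar d:\Gamma\to P\times\A^1$ is proper, and is an isomorphism over $\{x\ne0\}$. Hence, by \eqref{eq:N},
\[\bar d_*\varphi_t(\G_\Gamma)\simeq\varphi_t(\G_{P\times\A^1})=0.\]
So \eqref{eq:goal} follows once we know that $\varphi_t(\G_\Gamma)$ vanishes along $\Gamma_\infty$.

The locus $\{x=0\}$ in $\Gamma$ is the union of $\Gamma_\infty$ and $\Gamma'=\{x=0,\ t=g\}\simeq P_0\times\mathbb P^1$. This gives an exact sequence
\[0\to\G_\Gamma\to e_\Gamma\to e_{\Gamma_\infty}\oplus e_{\Gamma'}\to e_{\Gamma_\infty\cap\Gamma'}\to0.\]
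Apply $\varphi_t$ and restrict to $\Gamma_\infty$. The term $e_{\Gamma_\infty}$ contributes zero, by \eqref{eq:N}. The map $e_{\Gamma'}\to e_{\Gamma_\infty\cap\Gamma'}$ becomes invertible, by smooth base change along $\Gamma'\to P_0$. For $e_\Gamma$, work in the chart $y=1$. The three functions $x+(g-t)y_0$, $y_0$ and $t$ generate the ideal $(x,y_0,t)$, which cuts out the regular scheme $P_0$ in codimension three. So at each point of $\Gamma_\infty\cap\{t=0\}$, the scheme $\Gamma$ is regular and $t$ belongs to a regular system of parameters. By Lemma~\ref{lem:purity}, $e_\Gamma$ also contributes zero.
\end{proof}

\appendix

\section{Conic sheaves}

Let $p:\A^1_X\to X$ be the projection and $0$ the zero section. In the algebraic setting, call $M\in\Shv(\A^1_X)$ \emph{conic} if, for some $n\geq1$, its pullbacks to $\Gm\times\A^1_X$ along $(c,y)\mapsto y$ and $(c,y)\mapsto c^ny$ are isomorphic. In the Betti setting, conic means bounded below with cohomology sheaves constant on $\mathbb R^+$-orbits.

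The following contraction lemma is well known, and the argument goes back to Springer \cite{Spr84}. We include it to show that neither descent nor duality is needed.

\begin{lem}\label{lem:contract}
If $M$ is conic, the natural map $0^!M\to p_!M$ is invertible.
\end{lem}

\begin{proof}
In the Betti setting this is \cite[Proposition 3.7.5]{KS90}. In the algebraic setting, let $N$ be the $*$-extension of $M|_{\Gm\times X}$. It is conic, $0^!N=0$, and we must show that $p_!N=0$.

On $\A^1\times\A^1_X$, consider the projections $q(c,y)=c$ and $\pr(c,y)=y$ to $\A^1_X$, and the endomorphism $\sigma(c,y)=(c,c^ny)$. Put $\G=\pr^!N$. The $!$-restriction of $\sigma^!\G$ to $\{c=0\}$ is $p^!0^!N=0$. So $\sigma^!\G$ is $*$-extended from $\{c\neq0\}$, where it is isomorphic to $\G$. We obtain a map $\G\to\sigma^!\G$ which is invertible over $c\ne0$. Since $q\sigma=q$, it induces an endomorphism
\[\beta:q_!\G\to q_!\sigma^!\G\simeq q_!\sigma_!\sigma^!\G\to q_!\G.\]
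Now $q_!\G\simeq p^!p_!N$ and $p^!$ is fully faithful. So $\beta=p^!\beta_0$ for an endomorphism $\beta_0$ of $p_!N$.

Over $c\ne0$ the map $\beta$ is invertible, so $\beta_0$ is invertible. Let $i$ be the inclusion of $\{c=0\}$. The exchange map $p_!i^!\G\to0^!q_!\G$ is invertible, and its composite with $0^!\beta=\beta_0$ factors through $p_!i^!\sigma^!\G=0$. So $\beta_0$ is also zero, and $p_!N=0$.
\end{proof}

\end{document}
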